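\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1 & #2\\ #3 & #4\end{smallmatrix}\right)}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}

\begin{document}

\title[Farey arcs and zeros of modular forms]{Farey arcs and zeros of
weakly holomorphic modular forms of level 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garthwaite and Jenkins showed that, in each even weight, all but
finitely many forms in the canonical basis of $M_k^\sharp(2)$ have
most of their zeros on a circular arc. We give a short proof of their
theorem, with the same constants, that needs no machine computation.
The main step is to integrate along semicircles on which the
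Hauptmodul is positive.
\end{abstract}

\maketitle

\section{Introduction}

The valence formula tells us how many zeros a modular form has, but it
says little about where they are. For several natural families the
zeros collect on a single circular arc. This paper concerns one such
family, of level $2$.

The model for results of this kind is the 1970 theorem of F.K.C.
Rankin and Swinnerton-Dyer~\cite{RSD} on the Eisenstein series $E_k$.
They showed that a real-valued normalization of $E_k$ stays close to a
cosine on the unit arc, and then counted sign changes. Asai, Kaneko,
and Ninomiya~\cite{AKN} did the same for the Hecke images of $j-744$,
and Sweeting and Woo~\cite{SW} later allowed more general principal
parts. In 2008, Duke and Jenkins~\cite{DJ} treated a canonical basis
of weakly holomorphic forms of level $1$ and any even weight. They
wrote each form as an integral of a generating function and lowered
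the contour until two residues produced the cosine.

Garthwaite and Jenkins~\cite{GJ} carried this method to levels $2$ and
$3$, using generating functions of El-Guindy~\cite{ElG}. It has since
been applied in level $4$~\cite{HJ}, in half integral
weight~\cite{FJ}, to Fricke groups~\cite{CI,HK}, and to the Miller
basis~\cite{Rav,CJ}. The labor lies in bounding the remaining
integral. In~\cite{GJ} the contour is a horizontal segment, and the
integrand contains the quotient $\psi(\tau)/(\psi(\tau)-\psi(z))$,
where $\psi$ is a Hauptmodul. This quotient and the other factors are
controlled by truncating Fourier series, bounding tails and
derivatives, and evaluating the truncations at more than $10^5$ points.

In this paper we prove the main theorem of~\cite{GJ} without those
computations. We keep the generating function, the residues, and the
sign changes, and make two alterations. First, we integrate along the
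semicircles joining consecutive Farey fractions of order $4$. There
$\psi(\tau)$ is positive while $\psi(z)$ is negative, so the quotient
lies between $0$ and $1$. Second, we integrate only in weights $0$ and
$2$, and reach every other weight by multiplying by a power series.

Both steps have relatives in earlier work. Contours built from Farey
fractions are familiar from Rademacher's form of the circle
method~\cite{Rad}, and Radchenko and Viazovska~\cite{RV} integrate
similar kernels along a geodesic joining two cusps. Division by a
power of a form with no zeros in the upper half plane is the usual way
to compute Faber polynomials; see Rudnick~\cite{Rud}. In level $1$,
Chiriac and Jorza~\cite{CJ} allow additional residues in the error
term and bound $1/\Delta$ through the positivity of its coefficients,
much as we do below.

\section{Notation and statement of the theorem}\label{defs}

For even $k$, write $k=4\ell+k'$ with $k'\in\{0,2\}$. We denote by
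$M_k^\sharp(2)$ the space of weight $k$ forms on $\Gamma_0(2)$ that are
holomorphic on the upper half plane $\HH$ and at the cusp $0$, and
meromorphic at $\infty$. With $q=e^{2\pi iz}$, put $F_0=1$ and
\begin{align*}
\psi(z)&=\frac{\eta(z)^{24}}{\eta(2z)^{24}}
        =q^{-1}\prod_{j\ge1}(1+q^j)^{-24},\\
F_2(z)&=2E_2(2z)-E_2(z)=1+24\sum_{j\ge1}\frac{jq^j}{1+q^j},\\
S_4(z)&=\frac{\eta(2z)^{16}}{\eta(z)^8}=q\,(1+u(q))^8,
\qquad u(q)=\sum_{j\ge1}q^{j(j+1)/2}.
\end{align*}
The last line is Gauss's identity for the triangular numbers. We use
the following classical facts about these forms, which have weights
$0$, $2$, and $4$. The function $\psi$ is a Hauptmodul for
$\Gamma_0(2)$ that vanishes at the cusp $0$. Up to equivalence, $S_4$
vanishes only at $\infty$, and $F_2$ only at the elliptic point
$\rho=\frac{-1+i}{2}$. We have $F_2^2=S_4(\psi+64)$, so that
$\psi(\rho)=-64$, and $M_k^\sharp(2)=S_4^\ell F_{k'}\,\C[\psi]$.

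Logarithmic differentiation of the product gives
$\psi'=-2\pi iF_2\psi$. The product, and the positivity of the Fourier
coefficients $24\sum_{d\mid j,\ d\text{ odd}}d$ of $F_2$, also give
\begin{equation}\label{trivial}
|\psi(z)|\ge \frac1{|q|}\exp\left(-\frac{24|q|}{1-|q|}\right),\qquad
|F_2(z)|\le 1+\frac{24|q|}{(1-|q|)^2}.
\end{equation}

As a fundamental domain we take the part of the strip
$|\Re z|\le\frac12$ above the circles $|z\pm\frac12|=\frac12$, together
with the left half of its boundary. Apart from $\rho$, its lower
boundary is the arc
\[
\mathcal A=\left\{z(\theta)=-\tfrac12+\tfrac12e^{i\theta}:
0<\theta<\tfrac\pi2\right\}.
\]
For $z=z(\theta)$ we have $2z+1=e^{i\theta}$ and
$\frac{z}{2z+1}=-\bar z$. Hence every $f\in M_k^\sharp(2)$ with real
Fourier coefficients satisfies
\begin{equation}\label{reflect}
\overline{f(z)}=f(-\bar z)=e^{ik\theta}f(z),
\end{equation}
and $e^{ik\theta/2}f(z)$ is real. In particular $\psi(z(\theta))$ is
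real. Its derivative does not vanish, and its limits at the two ends of
the arc are $0$ and $-64$, so
\begin{equation}\label{negative}
-64<\psi(z)<0\qquad(z\in\mathcal A).
\end{equation}

For each $n\ge-\ell$ there is exactly one form in $M_k^\sharp(2)$ with
expansion
\[
f_{k,n}(z)=q^{-n}+O(q^{\ell+1});
\]
it is called $f^{(2)}_{k,n}$ in~\cite{GJ}. It equals
$S_4^\ell F_{k'}P(\psi)$ for a real polynomial $P$ of degree $n+\ell$.
The $n+\ell$ zeros of $P(\psi)$ are called the nontrivial zeros of
$f_{k,n}$. Since $S_4^\ell F_{k'}$ does not vanish on $\mathcal A$,
every zero on $\mathcal A$ is nontrivial. We can now state the theorem.

\begin{thm}[Garthwaite and Jenkins]\label{mainthm}
Suppose that $n\ge14\ell+8$ if $\ell\ge0$, and that $n\ge15|\ell|+8$ if
$\ell<0$. Then $f_{k,n}$ has at least
$\bigl\lfloor\frac{\sqrt3}{2}n+\frac k6\bigr\rfloor$ distinct nontrivial
zeros on the lower boundary arc $\mathcal A$.
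\end{thm}

In Section~\ref{contour} we express the forms of weights $0$ and $2$ as
a sum of residues and an integral, and in Section~\ref{bounds} we
estimate the integral. Section~\ref{weights} passes to arbitrary weight
and finishes the proof. Section~\ref{refine} contains a remark on the
count and a sharper count for larger $n$.

\section{Generating functions and a Farey contour}\label{contour}

From now on $z=z(\theta)\in\mathcal A$, and we assume that
$\sin\theta\ge\frac5{12}$. Thus
\begin{equation}\label{range}
\Im z>\tfrac16,\qquad |q|=e^{-\pi\sin\theta}<\tfrac3{11}.
\end{equation}
We will approximate $f_{k,n}(z)$ by
\[
T_{k,n}=q^{-n}+e^{-ik\theta}\,\bar q^{\,-n}.
\]

Let $\kappa\in\{0,2\}$ and $m\ge0$. Put $x=\psi(z)$ and
\[
K(\tau)=F_\kappa(z)F_{2-\kappa}(\tau)\frac{\psi(\tau)}{\psi(\tau)-x}
=-\frac1{2\pi i}\,\frac{F_\kappa(z)}{F_\kappa(\tau)}\,
\frac{\psi'(\tau)}{\psi(\tau)-x}.
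\]
This is the generating function of~\cite{ElG} in weight $\kappa$; that
is, for large $Y$,
\begin{equation}\label{cauchy}
f_{\kappa,m}(z)=\int_{iY}^{1+iY}K(\tau)e^{-2\pi im\tau}\,d\tau .
\end{equation}
To see this, note that $K$ is a power series in $e^{2\pi i\tau}$, so we
may replace $e^{-2\pi im\tau}$ by
$f_{\kappa,m}(\tau)=F_\kappa(\tau)P(\psi(\tau))$ without changing the
integral. As $\psi(\tau)$ winds once clockwise around $x$, Cauchy's
formula then gives the value $F_\kappa(z)P(x)$.

The poles of $K$ are the points $\gamma z$ with
$\gamma=\smat abcd\in\Gamma_0(2)$. They are simple, because
$\psi'(z)\ne0$, and the second expression for $K$ shows that
\begin{equation}\label{residue}
-2\pi i\operatorname*{Res}_{\tau=\gamma z}K(\tau)e^{-2\pi im\tau}
=(cz+d)^{-\kappa}e^{-2\pi im\gamma z}.
\end{equation}

To choose a contour we use the Farey tessellation of $\HH$ by ideal
triangles. Its edges are the pairwise disjoint geodesics joining
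$\frac bd$ to $\frac ac$ with $ad-bc=1$, where $\infty=\frac10$. Call an
edge \emph{odd} if both denominators are odd, and \emph{even}
otherwise. The group $\Gamma_0(2)$ preserves each type.

An even edge can be labeled so that $c$ is even, and is then the image
of the imaginary axis under $\smat abcd\in\Gamma_0(2)$. The product for
$\psi$ is positive on that axis, and $x<0$ by~\eqref{negative}.
Therefore
\begin{equation}\label{key}
0<\frac{\psi(\tau)}{\psi(\tau)-x}<1\qquad\text{on every even edge.}
\end{equation}
On the other hand, $z$ lies on the odd edge $(-1,0)$, so every pole of
$K$ lies on an odd edge. No edge carries more than two poles, since
only two elements of $\mathrm{PSL}_2(\Z)$ map $(-1,0)$ onto a given
edge.

Let $C_2$ be the path along the six even edges joining, in order,
\[
0,\quad\tfrac14,\quad\tfrac13,\quad\tfrac12,\quad\tfrac23,\quad
\tfrac34,\quad1.
\]
It has length $\frac\pi2$ and lies in $\Im\tau\le\frac18$. The region
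$\Omega$ above $C_2$ in the strip $0\le\Re\tau\le1$ is an ideal
octagon. It is cut into Farey triangles by the even edges
$(0,\frac12)$, $(\frac12,1)$ and the odd edges $(0,1)$, $(0,\frac13)$,
$(\frac23,1)$. The poles on $(0,1)$ are $z+1$ and $-\bar z$, and their
terms~\eqref{residue} add up to $T_{\kappa,m}$. The other two odd edges
carry at most four poles in all. Each of these has
$\Im\gamma z\le\frac16$ and $|cz+d|^2=\Im z/\Im\gamma z>1$, so its
term~\eqref{residue} has modulus at most $e^{\pi m/3}$.

It remains to look at the real vertices of $\Omega$. As $\tau$ tends
within $\Omega$ to a vertex with odd denominator, $\psi(\tau)$ decays
exponentially in $1/\Im\tau$, while $F_2(\tau)=O((\Im\tau)^{-2})$.
Hence $K(\tau)\to0$. At the vertices $\frac14,\frac12,\frac34$ we have
$\psi(\tau)\to\infty$. If $\kappa=2$, then $K(\tau)\to F_2(z)$ there, so
$K$ is continuous up to the whole of $C_2$.

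If $\kappa=0$, we go around these three vertices. For each one, choose
$\gamma=\smat abcd\in\Gamma_0(2)$ taking $\infty$ to it, and remove from
$\Omega$ the disc $\gamma\{w:\Im w>2\}$. These discs are disjoint, have
diameter $\frac1{2c^2}\le\frac18$, and contain no poles, as odd edges
have height at most $\frac12$. Let $C_0$ be the lower boundary of the
remaining region. It too lies in $\Im\tau\le\frac18$.

We now lower the contour in~\eqref{cauchy} to $C_\kappa$. The vertical
sides cancel by periodicity, and the residue theorem gives
\begin{equation}\label{shifted}
|f_{\kappa,m}(z)-T_{\kappa,m}|\le
4e^{\pi m/3}+e^{\pi m/4}\int_{C_\kappa}|K(\tau)|\,|d\tau|.
\end{equation}

\section{Estimating the integral}\label{bounds}

We show that the integral in~\eqref{shifted} is less than $28$. By
\eqref{trivial} and~\eqref{range},
\[
|F_2(z)|<14,\qquad |x|>e^{-9}.
\]
If $\kappa=2$, then $|K|<14$ on $C_2$ by~\eqref{key}, and the integral
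is less than $7\pi<28$.

If $\kappa=0$, then $|K|\,|d\tau|=\frac1{2\pi}|d\psi|/|\psi-x|$ is
invariant under $\Gamma_0(2)$. The path $C_0$ consists of six shortened
edges and three circular detours. Each shortened edge is an image of
the segment $(0,2i]$, along which $\psi$ increases from $0$ to
$\psi(2i)<e^{4\pi}$. It therefore contributes
\[
\frac1{2\pi}\log\left(1+\frac{\psi(2i)}{|x|}\right)
<\frac{\log(1+e^{4\pi+9})}{2\pi}<\frac72 .
\]
Each detour is an image of a horizontal segment at height $2$, whose
length is the number of triangles of $\Omega$ at the vertex in
question. These lengths are $1$, $3$, and $1$. At height $2$,
\eqref{trivial} gives $|\psi|>10^5$ and $|F_2|<1.01$, and so $|K|<1.1$
by~\eqref{negative}. The integral is thus less than
$6\cdot\frac72+5\cdot1.1<28$.

In both weights, then,
\begin{equation}\label{small}
|f_{\kappa,m}(z)-T_{\kappa,m}|\le4e^{\pi m/3}+28e^{\pi m/4}
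\qquad(m\ge0).
\end{equation}
Put $r=e^{-\pi/3}$, so that $|q|<r<0.351$. For $m<0$ we set
$f_{\kappa,m}=0$ and note that $|T_{\kappa,m}|\le2r^{-m}$. Together
with~\eqref{small}, this gives
\begin{equation}\label{allm}
|f_{\kappa,m}(z)-T_{\kappa,m}|\le32\,r^{-m}\qquad(m\in\Z).
\end{equation}

\section{Changing the weight and counting the zeros}\label{weights}

Now let $k=4\ell+k'$ be any even integer, let $D=n+\ell\ge0$, and
expand
\[
q^\ell S_4^{-\ell}=(1+u(q))^{-8\ell}=\sum_{j\ge0}\alpha_jq^j .
\]
We claim that
\begin{equation}\label{convolve}
f_{k,n}(z)=S_4(z)^\ell\sum_{j\ge0}\alpha_jf_{k',D-j}(z),\qquad
T_{k,n}=S_4(z)^\ell\sum_{j\ge0}\alpha_jT_{k',D-j}.
\end{equation}
Indeed, $S_4^{-\ell}f_{k,n}$ lies in $M_{k'}^\sharp(2)$ and has
expansion $\sum_{j\le D}\alpha_jq^{j-D}+O(q)$. A form in this space is
determined by its principal part and constant term, which proves the
first identity. The sum in the second equals
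$q^{-n}S_4(z)^{-\ell}+e^{-ik'\theta}\bar q^{\,-n}S_4(-\bar z)^{-\ell}$,
and $S_4(-\bar z)=e^{4i\theta}S_4(z)$ by~\eqref{reflect}. This proves
the claim.

Subtracting the two identities and applying~\eqref{allm}, we get
\[
|q|^n\,|f_{k,n}(z)-T_{k,n}|\le
32\left(\frac{|q|}{r}\right)^{D}\Lambda,\qquad
\Lambda=|1+u(q)|^{8\ell}\sum_{j\ge0}|\alpha_j|r^j .
\]
The series $u$ has nonnegative coefficients, and
$u(t)\le t+t^3/(1-t^3)$ for $0\le t<1$. Hence $|u(q)|<0.3$ and
$u(r)<0.4$. If $\ell\ge0$, then $|\alpha_j|$ is at most the
corresponding coefficient of $(1-u)^{-8\ell}$, so
$\Lambda\le(1.3/0.6)^{8\ell}$. If $\ell<0$, then $\alpha_j\ge0$, so
$\Lambda\le(1.4/0.7)^{8|\ell|}$. In either case
$\Lambda\le500^{|\ell|}$.

Define the real-valued functions
\[
h(\theta)=(-1)^ne^{ik\theta/2}e^{-\pi n\sin\theta}f_{k,n}(z(\theta)),
\qquad \Phi(\theta)=\frac{k\theta}2-\pi n\cos\theta .
\]
Since $q=-|q|e^{\pi i\cos\theta}$, we have
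$(-1)^ne^{ik\theta/2}|q|^nT_{k,n}=2\cos\Phi(\theta)$. We have therefore
shown that
\begin{equation}\label{approx}
|h(\theta)-2\cos\Phi(\theta)|\le
32\cdot500^{|\ell|}\,e^{-\pi D(\sin\theta-1/3)}
\qquad\left(\sin\theta\ge\tfrac5{12}\right).
\end{equation}
When $\ell=0$ and $n\ge8$, we may use~\eqref{small} directly, and the
constant $32$ improves to $4+28r^2<8$.

Assume now the hypotheses of Theorem~\ref{mainthm}. For either sign of
$\ell$ they imply that $n$ and $D$ are both at least $14|\ell|+8$. Let
$\beta=\frac\pi6-\frac2{3D}$ and $\beta\le\theta<\frac\pi2$. Then
$\sin\theta\ge\frac12-\frac2{3D}\ge\frac5{12}$, and
\[
e^{-\pi D(\sin\theta-1/3)}\le r^{(D-4)/2}\le r^{2+7|\ell|}
<\tfrac18\cdot1500^{-|\ell|}.
\]
So the error in~\eqref{approx} is less than $\frac43$ if $\ell\ne0$,
and less than $1$ if $\ell=0$. In all cases
\begin{equation}\label{sqrt2}
|h(\theta)-2\cos\Phi(\theta)|<\sqrt2 .
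\end{equation}

On the same interval, because $\frac{5\pi}{12}>1.3$ and $n\ge8|\ell|$,
\begin{equation}\label{speed}
\Phi'(\theta)=\frac k2+\pi n\sin\theta\ge2\ell+1.3n\ge1.2D .
\end{equation}
Thus $\Phi$ is increasing, and
$\Phi(\frac\pi6)-\Phi(\beta)\ge0.8>\frac\pi4$. Also
$\Phi(\frac\pi2)=\frac{k\pi}4$ and
$\Phi(\frac\pi2)-\Phi(\frac\pi6)=\pi L$, where
$L=\frac{\sqrt3}2n+\frac k6$. It follows that there are points
$\frac\pi2>\theta_0>\theta_1>\dots>\theta_{\lfloor L\rfloor}>\beta$ with
\begin{equation}\label{test}
\Phi(\theta_j)=\frac{k\pi}4-\left(j+\frac14\right)\pi .
\end{equation}
Since $k$ is even, the numbers $2\cos\Phi(\theta_j)$ are equal to
$\pm\sqrt2$, with alternating signs. By~\eqref{sqrt2}, the numbers
$h(\theta_j)$ alternate in sign as well, so $h$ vanishes in each of the
$\lfloor L\rfloor$ intervals $(\theta_{j+1},\theta_j)$. This proves
Theorem~\ref{mainthm}. \qed

\section{Refinements of Theorem \texorpdfstring{\ref{mainthm}}{1}}
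\label{refine}

We first explain why we went slightly below $\theta=\frac\pi6$.
In~\cite{GJ} the signs are read at the points of
$[\frac\pi6,\frac\pi2]$ where $\Phi$ is a multiple of $\pi$. When
$k'=2$ this can yield only $\lfloor L\rfloor-1$ sign changes, and the
total $\lfloor L\rfloor$ is then reached by including the trivial zero
at $\rho$. For example, if $k=2$ and $n=8$, then $\Phi/\pi$ runs from
$-6.76\ldots$ to $\frac12$ and gives six sign changes, while
$\lfloor L\rfloor=7$. The points~\eqref{test} give $\lfloor L\rfloor$
nontrivial zeros for both values of $k'$.

For larger $n$ we can use the whole range of~\eqref{approx}. If
$D\ge24|\ell|+12$, then its right side is at most
$32e^{-\pi}(500e^{-2\pi})^{|\ell|}<\sqrt2$. Thus \eqref{sqrt2}
and~\eqref{speed} hold for $\arcsin\frac5{12}\le\theta<\frac\pi2$. Over
this interval $\Phi$ increases by
$\frac{\sqrt{119}}{12}\pi n+\frac k2\arccos\frac5{12}$, and counting
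the points~\eqref{test} in it proves the following theorem.

\begin{thm}
If $n+\ell\ge24|\ell|+12$, then $f_{k,n}$ has at least
\[
\left\lfloor\frac{\sqrt{119}}{12}\,n+\frac k{2\pi}\arccos\frac5{12}
-\frac14\right\rfloor
\]
distinct nontrivial zeros on $\mathcal A$.
\end{thm}

For fixed $k$ and $n\to\infty$, this raises the proportion of zeros
given by Theorem~\ref{mainthm} from $0.866\ldots$ to $0.909\ldots$. We
have not pursued the companion results of~\cite{GJ} on the dual basis
and on level $3$.

\end{document}
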